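\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\uLeg}{\widetilde{\mathrm{Leg}}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\td}{\widetilde{d}}

\title{Non-equivalence of distances on spaces of Legendrian knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arlove asked whether the discriminant, oscillation, Fraser--Polterovich--Rosen and Shelukhin norms are equivalent. We give a negative answer to the Legendrian version of this question. In every prequantization of a closed surface of positive genus we construct geodesics of any prescribed length for the Legendrian discriminant distance. They are generated by autonomous Hamiltonians of arbitrarily small uniform norm, so the other three distances stay bounded. In the Heisenberg manifold we compute the discriminant distance between any two $1$-jets up to universal constants, in terms of second differences along Farey intervals. The main tool is a Sturm-type theorem for graph selectors.
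\end{abstract}

\section{Introduction}

The Hofer norm \cite{Hofer} measures a Hamiltonian diffeomorphism by the uniform size of the functions that generate it. Contact geometry has several candidates for the same role. After Sandon's integer-valued norm for $\R^{2n}\times S^1$ \cite{Sandon} came the discriminant and oscillation norms of Colin and Sandon \cite{CS}, the norm of Fraser, Polterovich and Rosen (FPR) \cite{FPR}, and the norm of Shelukhin \cite{Shelukhin}. Each of the last four has a counterpart on the isotopy class of a closed Legendrian and on its universal cover \cite{CS,RZ,AA,ArloveLeg}.

Much is now known about the unboundedness of these norms and distances, see \cite{AA,ArloveLeg,AC} and the references there. Much less is known about how they compare. Arlove \cite{Arlove} computed the four norms on $\R^{2n}\times S^1$ for lifts of autonomous Hamiltonian flows with small Hessian. Under his hypotheses all four equal the maximum of the absolute value of the Hamiltonian, up to rounding, and he asked whether they are equivalent in general. Related questions appear in \cite{FPR,survey}, and Colin and Sandon \cite{CS} asked whether the discriminant norm is compatible with the partial order of Eliashberg and Polterovich \cite{EP}. Without orderability the oscillation norm degenerates \cite{CS}, so the orderable case is the one of interest.

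We show that on spaces of Legendrian knots both questions have a negative answer, even up to multiplicative and additive constants. In a model case we also determine what the discriminant distance measures.

Let $\Sigma$ be a closed connected oriented surface of genus at least one. Let $\pi:M\to\Sigma$ be a \emph{prequantization}, that is, a principal $\R/\Z$-bundle with a connection form $\alpha$ such that $d\alpha=\pi^*\omega$ for an area form $\omega$. Such a manifold is a compact quotient of the standard $\R^2\times S^1$. We call a Legendrian knot $\Lambda\subset M$ \emph{simple} if $\pi$ maps it diffeomorphically onto a non-separating simple closed curve. Every such curve is isotopic to one with trivial holonomy, so simple knots exist. The universal cover of the isotopy class of a simple knot is orderable, because the Reeb orbits and the Reeb chords are homotopically non-trivial \cite{CCR}.

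We write $d_d$, $d_{osc}$, $d_{FPR}$ and $d_S$ for the discriminant, oscillation, FPR and Shelukhin (pseudo-)distances on the isotopy class. A tilde indicates their versions on the universal cover, and $\mathcal L_d$ is the discriminant length. The definitions are in Section \ref{sec:dist}.

\begin{theorem}\label{thm:geodesics}
Let $\Lambda\subset M$ be a simple Legendrian knot, $k\geq1$ an integer and $0<\varepsilon<1$. There is a smooth function $H:\Sigma\to\R$ with $\max|H|<\varepsilon$ such that the isotopy $\{\Lambda_t\}_{t\in[0,1]}$ of $\Lambda$ generated by $H\circ\pi$ is a geodesic of length $k$ for both discriminant distances:
\[
\mathcal L_d(\{\Lambda_t\})=\td_d(\tL_0,\tL_1)=d_d(\Lambda_0,\Lambda_1)=k .
\]
Here $\{\tL_t\}$ is a lift of $\{\Lambda_t\}$ to the universal cover. At the same time
\[
\td_{osc}(\tL_0,\tL_1)\leq1,\qquad \td_{FPR}(\tL_0,\tL_1)\leq1,\qquad \td_S(\tL_0,\tL_1)<\varepsilon .
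\]
\end{theorem}

\begin{corollary}\label{cor:noneq}
On the isotopy class of a simple knot, and on its universal cover, the discriminant distance is not bounded above by any function of the oscillation, FPR and Shelukhin distances that is bounded on bounded sets. Moreover $\td_d$ is not equivalent to any distance compatible with the partial order.
\end{corollary}

\begin{proof}
Fix $\varepsilon$ and let $k\to\infty$ in Theorem \ref{thm:geodesics}. This gives the first statement. By Lemma \ref{lem:small} all the endpoints $\tL_1$ lie in one order interval, and a distance compatible with the order is bounded on each order interval.
\end{proof}

The model case is the Heisenberg manifold, the prequantization of $\R^2/\Z^2$. It is the quotient of $(\R^3,dz-y\,dx)$ by the group generated by the maps that send $(x,y,z)$ to
\[
(x+1,y,z),\qquad (x,y+1,z+x),\qquad (x,y,z+1).
\]
The $1$-jet of a smooth function $f:\R/\Z\to\R$ projects to a simple knot $\Lambda_f$. A \emph{Farey interval} is an interval $I=[a/q,a'/q']$, where $a,a',q,q'$ are integers with $q,q'>0$ and $a'q-aq'=1$. Its \emph{mediant} is $(a+a')/(q+q')$. We put
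\[
\Delta_If=(q+q')\,f\Big(\frac{a+a'}{q+q'}\Big)-q\,f\Big(\frac aq\Big)-q'f\Big(\frac{a'}{q'}\Big),
\qquad \|f\|_F=\sup_I|\Delta_If| .
\]

\begin{theorem}\label{thm:formula}
In the Heisenberg manifold, for all smooth functions $f,g:\R/\Z\to\R$,
\[
\tfrac13\|f-g\|_F\ \leq\ d_d(\Lambda_f,\Lambda_g)\ \leq\ 2\|f-g\|_F+3 .
\]
\end{theorem}

The other three distances between $\Lambda_f$ and $\Lambda_g$ are controlled by $\max|f-g|$. The next corollary shows that the discriminant distance sees half a derivative more.

\begin{corollary}\label{cor:sine}
Let $A>0$, let $N\geq4$ be an integer, and let $f(x)=A\sin2\pi Nx$. Then
\[
\tfrac1{12}A\sqrt N\ \leq\ d_d(\Lambda_0,\Lambda_f)\ \leq\ 11A\sqrt N+3 .
\]
\end{corollary}

\begin{proof}
The mediant of $I$ is at distances $1/(q(q+q'))$ and $1/(q'(q+q'))$ from the endpoints. So $\|f\|_F$ is at most $\sqrt2$ times the H\"older constant of $f$ of exponent $\frac12$. This gives $\|f\|_F\leq A\sqrt{8\pi N}$.

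Now let $\lambda$ be the affine function that agrees with $f$ at the endpoints of $I$. Every rational point of $I$ has the form $p=(ia+ja')/(iq+jq')$ with $i,j\geq0$ coprime, and is reached by taking mediants repeatedly. Induction on $i+j$ gives
\[
(iq+jq')\,|f(p)-\lambda(p)|\leq(i+j-1)\|f\|_F .
\]
Hence $|f-\lambda|\leq\|f\|_F/\min(q,q')$ on $I$. Take $I=[1/(m+1),1/m]$ with $m=\lfloor\sqrt N/2\rfloor$. This interval contains two periods of $f$, so $\max_I|f-\lambda|\geq A$. Therefore $\|f\|_F\geq Am\geq A\sqrt N/4$, and Theorem \ref{thm:formula} concludes the proof.
\end{proof}

The lower bounds for the discriminant distance in \cite{AA}, like those of \cite{Arlove} for the group, come from spectral selectors. These are controlled by the uniform norm of the Hamiltonian, so they cannot give Theorem \ref{thm:geodesics}. In fact the phenomenon disappears after one stabilization.

\begin{proposition}\label{prop:stable}
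Let $M$ be the Heisenberg manifold. Endow $M\times T^*S^1$ with the contact form $\alpha-p\,d\theta$, and let $O\subset T^*S^1$ be the zero section. There is a constant $C$ such that, for every smooth $f:\R/\Z\to\R$,
\[
d_d(\Lambda_0\times O,\Lambda_f\times O)\leq C(1+\max|f|).
\]
\end{proposition}

Our tool is accordingly specific to curves. It is the graph selector of Sikorav and Chaperon \cite{Chaperon91}, which extracts a continuous function from the front of a Legendrian curve. We prove that its increment along an embedded isotopy crosses each non-horizontal line with integer coefficients at most once. This bounds the change in $\Delta_I$ by $3$, however short $I$ is. The proof uses the sublevel homology of a difference of generating functions, which Traynor \cite{Traynor} used as an invariant of Legendrian links. Sturm theory for fronts goes back to conjectures of Arnold, proved by Chekanov and Pushkar \cite{CP}. Those results bound numbers of singularities from below, whereas we need an upper bound on sign changes.

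We do not settle Arlove's question for the groups themselves. A contact isotopy without discriminant points can drag a knot across its earlier positions, so our lower bound does not transfer to the discriminant norm.

Section \ref{sec:basic} fixes notation and describes the universal cover of $M$. Section \ref{sec:dist} recalls the four distances. Section \ref{sec:gf} contains the Sturm-type theorem. Theorems \ref{thm:geodesics} and \ref{thm:formula} and Proposition \ref{prop:stable} are proved in Section \ref{sec:proofs}.

\section{Basic definitions}\label{sec:basic}

Let $\Leg$ be the isotopy class of a closed Legendrian and $\uLeg$ its universal cover. Isotopies may be piecewise smooth in time, and we make them smooth by a bijective reparametrization when needed. A Legendrian isotopy is \emph{positive}, \emph{negative} or \emph{non-negative} if $\alpha$ has that sign on its velocity. We write $\tL\preceq\tL'$ if a non-negative isotopy leads from $\tL$ to $\tL'$. A distance $D$ on $\uLeg$ is \emph{compatible with the order} if $\tL\preceq\tL'\preceq\tL''$ implies $D(\tL,\tL')\leq D(\tL,\tL'')$.

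We denote by $\phi^t_h$ the contact isotopy with Hamiltonian $h$, and by $R^t$ the Reeb flow of $M$. If $h=H\circ\pi$, these two flows commute. Every isotopy of closed Legendrians extends to a contact isotopy supported in any given neighborhood of its trace.

Let $B$ be $\R$ or a circle. The jet space $J^1B$ has coordinates $(x,y,z)$ and contact form $dz-y\,dx$. For a smooth function $f$ on $B$ we put
\[
T_f(x,y,z)=(x,\,y+f'(x),\,z+f(x)).
\]
Then $t\mapsto T_{tf}$ is the flow of the Hamiltonian $f(x)$, and $T_f$ sends the zero section to the $1$-jet $j^1f$. An \emph{integral line} is a function $\ell(x)=mx+n$ with $m,n\in\Z$. We write $L$ for the zero section of $J^1\R$.

\begin{lemma}\label{lem:cover}
Let $\Lambda\subset M$ be a simple knot and $\gamma=\pi(\Lambda)$. There is a covering map $\Pi:J^1\R\to M$ with $\Pi^*\alpha=dz-y\,dx$ and with the following properties. Distances are taken in a Riemannian metric lifted from $M$.
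\begin{enumerate}
\item The curve $L$ is a component of $\Pi^{-1}(\Lambda)$, and $T_\ell$ is a deck transformation for every integral line $\ell$.
\item For some compact interval $J$ of positive length, $\pi\circ\Pi$ induces a diffeomorphism from $\{(x,y)\in J\times\R/\Z\}$ onto an annulus $\mathcal A\subset\Sigma$. It sends $J\times\{0\}$ onto $\gamma\cap\mathcal A$.
\item For all $a,r>0$, the points of $L$ within distance $r$ of $\{|x|\leq a\}$ form a bounded set.
\item Let $\beta$ be a deck transformation. Either $\beta L=T_nL$ for a constant $n\in\Z$, or for every $r>0$ the points of $L$ within distance $r$ of $\beta L$ form a bounded set.
\end{enumerate}
For the knot $\Lambda_0$ in the Heisenberg manifold, the quotient map is such a covering.
\end{lemma}

\begin{proof}
Choose a simple closed curve $C$ that meets $\gamma$ once, transversally, and let $\Sigma_C$ be the corresponding annular cover of $\Sigma$. The closed lift of $C$ meets exactly one lift of $\gamma$. That lift is a properly embedded line joining the two ends of $\Sigma_C$. So there are coordinates $(s,\theta)\in\R\times\R/\Z$ in which these two curves are $\{s=0\}$ and $\{\theta=0\}$, and in which $\omega$ is a positive multiple of $ds\wedge d\theta$.

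Let $x(s)$ be the signed area between the levels $0$ and $s$. Both ends have infinite area, so $x$ is a diffeomorphism of $\R$. We have $\omega=\rho\,dx\wedge d\theta$ with $\int_0^1\rho\,d\theta=1$. Putting $y=\int_0^\theta\rho\,d\theta$ gives coordinates $(x,y)\in\R\times\R/\Z$ with $\omega=dx\wedge dy$, in which the lift of $\gamma$ is $\{y=0\}$.

The universal cover of $M$ is then $\R^2\times\R$. After a change of trivialization the lifted form is $dz-y\,dx$, and $L$ covers $\Lambda$. A deck transformation over $(x,y)\mapsto(x,y+1)$ preserves this form, so it equals $T_{x+c}$ for a constant $c$. We replace $x$ by $x+c$. Since $T_1$ is also a deck transformation, this proves (1). A thin collar of the closed lift of $C$ gives (2). The projection $J^1\R\to\Sigma_C$ is Lipschitz for the lifted metrics, $\Sigma_C$ is complete, and $x$ is proper on $\Sigma_C$. This gives (3).

For (4), let $\sigma$ generate the stabilizer of $L$. It acts cocompactly on $L$. If the set in question is unbounded for some $r$, then $\sigma^j\beta L$ meets a fixed compact set for infinitely many $j$. A compact set meets only finitely many components of $\Pi^{-1}(\Lambda)$. So $\sigma^i\beta L=\beta L$ for some $i\neq0$, which means that $\beta^{-1}\sigma^i\beta\in\langle\sigma\rangle$.

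We claim that the image of $\beta$ in $\pi_1\Sigma$ is a power of $[\gamma]$. In genus at least two this holds because the maximal cyclic subgroup $\langle[\gamma]\rangle$ is malnormal. In genus one, projecting to the abelian group $\pi_1\Sigma$ shows that $\beta^{-1}\sigma^i\beta=\sigma^i$. The commutator of two elements of $\pi_1M$ is $T_{\pm ew}$, where $e\neq0$ is the Euler number and $w$ is the intersection number of their images. So the image of $\beta$ has zero intersection number with the primitive class $[\gamma]$, and the claim follows. Thus $\beta\in T_n\langle\sigma\rangle$ for some $n\in\Z$.
\end{proof}

\section{The different distances}\label{sec:dist}

We define each distance on $\uLeg$. The version on $\Leg$ is obtained by taking the infimum over all lifts.

\subsection{The discriminant distance}

An isotopy $\{\Lambda_t\}$ is \emph{embedded} if $\Lambda_s\cap\Lambda_t=\emptyset$ whenever $s\neq t$. The \emph{discriminant length} $\mathcal L_d(\{\Lambda_t\}_{t\in[0,1]})$ is the least $k$ for which there is a subdivision $0=t_0<\dots<t_k=1$ such that the isotopy is embedded on each $[t_i,t_{i+1}]$. It is $+\infty$ if there is no such subdivision. The distance $\td_d$ between two distinct elements is the least length of a path joining them \cite{CS,AA}. A path that realizes the distance between its endpoints is a \emph{geodesic}. The distances $d_d$ and $\td_d$ are invariant under contact isotopies.

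\begin{lemma}\label{lem:link}
If $\Lambda',\Lambda''\in\Leg$ are isotopic through Legendrians disjoint from $\Lambda\in\Leg$, then $d_d(\Lambda,\Lambda')=d_d(\Lambda,\Lambda'')$.
\end{lemma}

\begin{proof}
Extend the isotopy to a contact isotopy supported away from $\Lambda$, and use invariance.
\end{proof}

\subsection{The oscillation, FPR and Shelukhin distances}

Consider the paths from $\tL_0$ to $\tL_1$ that are concatenations of embedded isotopies, each of them positive or negative. Let $\nu_+$ be the least number of positive pieces in such a path, and $\nu_-$ the least number of negative pieces. The \emph{oscillation distance} is $\td_{osc}=\max(\nu_+,\nu_-)$. This is the convention of \cite{Arlove}. The sum $\nu_++\nu_-$ used in \cite{CS} differs from it by a factor of at most two.

The \emph{FPR distance} \cite{AA,ArloveLeg} is the least integer $N\geq0$ such that $R^{-N}\tL_0\preceq\tL_1\preceq R^N\tL_0$.

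The \emph{Shelukhin distance}, also called the Shelukhin--Chekanov--Hofer distance \cite{RZ}, is the infimum of $\int_0^1\max_M|h_t|\,dt$ over the Hamiltonians whose contact isotopy carries $\tL_0$ to $\tL_1$.

\begin{lemma}\label{lem:small}
Let $\Lambda$ be a simple knot, let $h=H\circ\pi$ with $\max|H|<\varepsilon<1$, and let $\{\tL_t\}$ be a lift of $\{\phi_h^t(\Lambda)\}$. Then $R^{-\varepsilon}\tL_0\preceq\tL_1\preceq R^\varepsilon\tL_0$. The distances between $\tL_0$ and $\tL_1$ satisfy $\td_{osc}\leq1$, $\td_{FPR}\leq1$ and $\td_S<\varepsilon$.
\end{lemma}

\begin{proof}
Since $\phi_h^t=\phi_{h-\varepsilon}^t\circ R^{\varepsilon t}$, our path is homotopic to $\{R^{\varepsilon t}\Lambda\}$ followed by $\{\phi^t_{h-\varepsilon}R^\varepsilon\Lambda\}$. The first part is positive, and it is embedded because $\pi$ is injective on $\Lambda$. The second part is negative. Its trace is therefore immersed, and it can be cut into finitely many embedded pieces. Thus $\nu_+\leq1$ and $\tL_1\preceq R^\varepsilon\tL_0$. Replacing $\varepsilon$ by $-\varepsilon$ gives $\nu_-\leq1$ and $R^{-\varepsilon}\tL_0\preceq\tL_1$. The three bounds now follow from the definitions.
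\end{proof}

\section{Generating functions and graph selector}\label{sec:gf}

All homology groups have coefficients in $\Z_2$.

\subsection{Minimax values}

Let $B$ be a point or a circle. We call a smooth function $F$ on $B\times\R^N$ \emph{tame} if there is a non-degenerate quadratic form $Q$ on $\R^N$ such that $F-Q$ and its differential are bounded. A tame function satisfies the Palais--Smale condition, so Morse theory applies to it. Put $E^-=\{Q<-A\}$ with $A$ large. The set $B\times E^-$ is a model for the very negative sublevel sets of $F$, and $H_*(\R^N,E^-)=\Z_2$.

When $B$ is a point, the \emph{minimax value} of $F$ is
\[
c(F)=\inf\big\{a\in\R\ \big|\ H_*(\{F<a\},E^-)\to H_*(\R^N,E^-)\text{ is non-zero}\big\}.
\]
It is a critical value of $F$, and it is $1$-Lipschitz for the uniform norm. Adding a constant to $F$ adds the same constant to $c(F)$. Because the coefficients form a field, $c(-F)=-c(F)$. For these facts see \cite{Viterbo,Wei}.

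Write $(F\oplus G)(\xi,\eta)=F(\xi)+G(\eta)$. The cross product of relative cycles gives $c(F\oplus G)\leq c(F)+c(G)$. Applying this to $-F$ and $-G$ gives the opposite inequality. Hence
\begin{equation}\label{eq:additive}
c\big(F\oplus(-G)\big)=c(F)-c(G).
\end{equation}

\subsection{The graph selector}

From now on $B$ is a circle. A function $S:B\times\R^N\to\R$ \emph{generates} a Legendrian $L'\subset J^1B$ if $0$ is a regular value of $\partial_\xi S$, and $(x,\xi)\mapsto(x,\partial_xS,S)$ is a diffeomorphism from $\{\partial_\xi S=0\}$ onto $L'$.

\begin{theorem}[Chaperon \cite{Chaperon}, Chekanov \cite{Chekanov}]\label{thm:gf}
Let $\{L_t\}_{t\in[0,1]}$ be a Legendrian isotopy in $J^1B$ starting at the zero section. There is a smooth family of functions $S_t:B\times\R^N\to\R$, equal to a fixed non-degenerate quadratic form outside a compact set, such that $S_t$ generates $L_t$.
\end{theorem}

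Fix such a family. The \emph{graph selector} of $L_t$ is the continuous function
\[
u_t(x)=c\big(S_t(x,\cdot)\big).
\]
Since $u_t(x)$ is a critical value of $S_t(x,\cdot)$, it is the $z$-coordinate of a point of $L_t$ over $x$.

\subsection{A Sturm-type theorem}

We say that a function on $B$ \emph{alternates four times} if it takes values of signs $-,+,-,+$ at four cyclically ordered points.

\begin{proposition}\label{prop:sturm}
Let $\{L_t\}$ and $u_t$ be as above. Let $\lambda:B\to\R$ be a Morse function with exactly two critical points and with $\min\lambda<0<\max\lambda$. Let $\tau\mapsto(s(\tau),t(\tau))$, $\tau\in[0,1]$, be a continuous path in $[0,1]^2$ starting at $(0,0)$, and assume that
\[
L_{t(\tau)}\cap T_\lambda L_{s(\tau)}=\emptyset\qquad\text{for all }\tau .
\]
Then $w=u_{t(1)}-u_{s(1)}-\lambda$ does not alternate four times.
\end{proposition}

\begin{proof}
Consider the tame functions
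\[
D_\tau(x,\xi,\eta)=S_{t(\tau)}(x,\xi)-S_{s(\tau)}(x,\eta)-\lambda(x)
\]
on $B\times\R^{2N}$. We first show that $H_*(\{D_\tau<0\},B\times E^-)$ has total dimension one for every $\tau$.

Since $S_0$ generates the zero section, it has exactly one critical point in each fiber, and this point is non-degenerate with value $0$. So $D_0$ has exactly two critical points. They are non-degenerate, with values $-\max\lambda<0$ and $-\min\lambda>0$. This proves the claim for $\tau=0$.

A critical point of $D_\tau$ with value $0$ would give a point of $L_{t(\tau)}\cap T_\lambda L_{s(\tau)}$. The critical points of all the $D_\tau$ lie in a fixed compact set. So there is $\delta>0$ such that no $D_\tau$ has a critical value in $[-3\delta,3\delta]$. For $\tau'$ close to $\tau$ we have
\[
\{D_\tau<-\delta\}\subset\{D_{\tau'}<0\}\subset\{D_\tau<\delta\}\subset\{D_{\tau'}<2\delta\}.
\]
The composite of any two consecutive inclusions induces an isomorphism in homology relative to $B\times E^-$, hence so does each inclusion. The dimension is therefore independent of $\tau$.

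Now put $D=D_1$. By \eqref{eq:additive} we have $w(x)=c(D(x,\cdot))$. For an open set $W\subset B$ let
\[
\mathcal H(W)=H_*\big(\{D<0\}\cap(W\times\R^{2N}),\,W\times E^-\big).
\]
The projection to $\R^{2N}$ induces a map $\theta_W:\mathcal H(W)\to H_*(\R^{2N},E^-)=\Z_2$. These maps are compatible with inclusions of open sets, and they have two properties.
\begin{itemize}
\item If $W$ contains a point $x$ with $w(x)<0$, then $\theta_W\neq0$. Indeed, the fiber of $\{D<0\}$ over $x$ already carries the generator.
\item If $w(x)>0$ and $W$ is a small enough interval around $x$, then $\theta_W=0$. Indeed, $\partial_xD$ is bounded, so the projection factors through $\{D(x,\cdot)<w(x)/2\}$.
\end{itemize}

Suppose that $w$ has signs $-,+,-,+$ at cyclically ordered points $x_1,\dots,x_4$. Cover $B$ by two open arcs $U\ni x_1$ and $V\ni x_3$ whose intersection consists of two small intervals around $x_2$ and $x_4$. Then $\theta_{U\cap V}=0$. There are classes $a\in\mathcal H(U)$ and $b\in\mathcal H(V)$ with $\theta_U(a)=\theta_V(b)=1$. Their images in $\mathcal H(B)=\Z_2$ are non-zero, hence equal. By exactness of the Mayer--Vietoris sequence
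\[
\mathcal H(U\cap V)\longrightarrow\mathcal H(U)\oplus\mathcal H(V)\longrightarrow\mathcal H(B),
\]
the class $a$ comes from $\mathcal H(U\cap V)$. So $\theta_U(a)=0$, a contradiction.
\end{proof}

\section{Proof of the results}\label{sec:proofs}

We first turn Proposition \ref{prop:sturm} into a lower bound for the length of an arbitrary isotopy. We then construct paths that attain this bound, which proves Theorem \ref{thm:geodesics}. The upper bound of Theorem \ref{thm:formula} comes from writing a function as a sum of functions that cross each integral line at most once.

\subsection{A lower bound for the discriminant length}

Note that $\Delta_I$ is linear and vanishes on affine functions.

\begin{lemma}\label{lem:line}
Let $I$ be a Farey interval and $w:I\to\R$ a function with $|\Delta_Iw|>3$. There is a non-constant integral line $\ell$ such that $w-\ell$ has one strict sign at both endpoints of $I$ and the opposite strict sign at the mediant. Moreover $|w-\ell|\leq2$ at the endpoints.
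\end{lemma}

\begin{proof}
Write $I=[p,p']$, where $p$ and $p'$ have denominators $q$ and $q'$. We may assume that $\Delta_Iw>3$. Because $I$ is a Farey interval, the map $\ell\mapsto(q\ell(p),q'\ell(p'))$ is a bijection from the set of integral lines onto $\Z^2$. Put $n=\lfloor qw(p)\rfloor+1$ and $n'=\lfloor q'w(p')\rfloor+1$. The lines corresponding to $(n,n')$ and $(n+1,n')$ are not both constant. Let $\ell$ be a non-constant one. Then
\[
0<q(\ell-w)(p)\leq2,\qquad 0<q'(\ell-w)(p')\leq1 .
\]
So the value of $(q+q')(w-\ell)$ at the mediant is at least $\Delta_Iw-3>0$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\Lambda$ and $\Pi$ be as in Lemma \ref{lem:cover}. Let $\{\Lambda_t\}$ be an isotopy of finite discriminant length $k$ starting at $\Lambda$, and let $\{L_t\}$ be its lift to $J^1\R$ starting at $L$. Suppose that the part of $L_1$ over a Farey interval $I$ is the $1$-jet of a function $f$. Then
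\[
|\Delta_If|\leq3k .
\]
\end{proposition}

\begin{proof}
Let $0=t_0<\dots<t_k=1$ be a subdivision into embedded pieces. Extend $\{\Lambda_t\}$ to a contact isotopy of $M$, and lift it to an isotopy $\varphi^t$ of $J^1\R$ with Hamiltonian $h_t$. Then $L_t=\varphi^t(L)$. For every non-constant integral line $\ell$ we have
\begin{equation}\label{eq:disjoint}
L_t\cap T_\ell L_s=\emptyset\qquad\text{whenever $s$ and $t$ lie in the same interval }[t_i,t_{i+1}].
\end{equation}
For $s\neq t$ this holds because $\Lambda_s\cap\Lambda_t=\emptyset$. For $s=t$ it holds because $\varphi^t$ commutes with $T_\ell$ and $L\cap T_\ell L=\emptyset$.

\medskip
\emph{Step 1: reduction to a compactly supported isotopy.}
The contact vector field of a Hamiltonian depends linearly on its $1$-jet, and $M$ is compact. So there is a constant $v$ that bounds the contact vector field of $\chi h_t$ for every smooth $\chi:J^1\R\to[0,1]$ with $|d\chi|\leq1$. In particular $\varphi^t$ moves points by at most $v$.

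By Lemma \ref{lem:cover}(3) there is a constant $Z$ such that $|z|\leq Z$ on the part of $L_t$ over $I$, for all $t$. Let $\mathcal F$ be the finite set of non-constant integral lines $\ell$ with $|\ell|\leq2Z+2$ at the endpoints of $I$. By Lemma \ref{lem:cover}(3) and (4) there is a compact set $K\subset L$ that contains
\begin{itemize}
\item every point of $L$ within distance $v$ of $\{x\in I\}$, and
\item every point of $L$ within distance $2v$ of $T_{\ell}L$ or $T_{-\ell}L$, for some $\ell\in\mathcal F$.
\end{itemize}
The metric is complete, so we can choose $\chi$ as above with compact support and equal to $1$ on the $(v+1)$-neighborhood of $K$. Let $\psi^t$ be the isotopy generated by $\chi h_t$, and put $L'_t=\psi^t(L)$.

The isotopies $\psi^t$ and $\varphi^t$ agree on $K$, and both move points by at most $v$. Hence $L_t'$ and $L_t$ coincide over $I$. Suppose that $\psi^t(p)=T_\ell\psi^s(p')$ with $p,p'\in L$ and $\ell\in\mathcal F$. Since $T_\ell$ is an isometry, $p$ is within $2v$ of $T_\ell p'$. So $p,p'\in K$, and $\psi^t(p)$ lies in $L_t\cap T_\ell L_s$. Therefore \eqref{eq:disjoint} also holds for $\{L_t'\}$, for every $\ell\in\mathcal F$.

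\medskip
\emph{Step 2: each piece contributes at most $3$.}
Choose $b$ so large that $I\subset(-b,b)$, that $\chi$ is supported in $\{|x|<b\}$, and that $\ell(-b)\ell(b)<0$ for every $\ell\in\mathcal F$. Embed $[-b,b]$ in a circle $B$. Extending by the zero section, we regard $\{L'_t\}$ as an isotopy in $J^1B$. Its graph selectors satisfy
\[
u_0=0,\qquad u_t(\pm b)=0,\qquad |u_t|\leq Z\ \text{ on }I,\qquad u_1=f\ \text{ on }I.
\]
Put $w_i=u_{t_{i+1}}-u_{t_i}$. Then $f=w_0+\dots+w_{k-1}$ on $I$, so it suffices to prove that $|\Delta_Iw_i|\leq3$ for each $i$.

Suppose that this fails for some $i$, and let $\ell$ be the line given by Lemma \ref{lem:line}. Since $|w_i|\leq2Z$ on $I$, we have $\ell\in\mathcal F$. Extend $\ell|_{[-b,b]}$ to a Morse function $\lambda$ on $B$ with exactly two critical points. It takes both signs. The function $w_i-\lambda$ has alternating signs at the left endpoint, the mediant and the right endpoint of $I$. It has opposite signs at $-b$ and $b$, so at one of these two points it has the same sign as at the mediant. Thus $w_i-\lambda$ alternates four times.

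Consider the path that goes from $(0,0)$ to $(t_i,t_i)$ along the diagonal, and then straight to $(t_i,t_{i+1})$. Along this path $L'_t$ and $T_\lambda L'_s$ are disjoint over $[-b,b]$ by Step 1. Over the rest of $B$ they are the zero section and $j^1\lambda$. These are disjoint because $0$ is a regular value of $\lambda$. This contradicts Proposition \ref{prop:sturm}.
\end{proof}

\subsection{Construction of the geodesics and proof of Theorem \ref{thm:geodesics}}

\begin{lemma}\label{lem:profile}
Let $J$ be a compact interval of positive length, $k\geq1$ an integer and $0<\varepsilon<1$. There are a Farey interval $I\subset J$ and a smooth function $f:J\to(-\varepsilon,\varepsilon)$, equal to a constant $c>0$ near $\partial J$, such that
\begin{enumerate}
\item $\Delta_If>3(k-1)$;
\item $j^1(\tau f)\cap j^1\ell=\emptyset$ for every $0<\tau\leq1/k$ and every integral line $\ell$.
\end{enumerate}
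\end{lemma}

\begin{proof}
Take a Farey interval $I=[r_1,r_3]$ in the interior of $J$ whose endpoints have denominators larger than $k/\varepsilon$. Two consecutive convergents of high order of an irrational interior point of $J$ will do. Let $r_2$ be the mediant of $I$, and choose rationals $r_0<r_1$ and $r_4>r_3$ in the interior of $J$. Let $q_i$ be the denominator of $r_i$. Put $A=k-\frac12$, and fix $0<c<\min(\varepsilon,A/q_0,A/q_4)$.

Let $g:\R\to\R$ be the continuous function that equals $c$ outside $[r_0,r_4]$, is affine on each $[r_i,r_{i+1}]$, and satisfies
\[
g(r_1)=-A/q_1,\qquad g(r_2)=A/q_2,\qquad g(r_3)=-A/q_3 .
\]
Then $|g|<\varepsilon$ and $\Delta_Ig=3A$. The numbers $b_i=q_i|g(r_i)|$ lie in $(0,A]$. So for $0<\tau\leq1/k$,
\begin{equation}\label{eq:gap}
\operatorname{dist}\big(\tau q_ig(r_i),\Z\big)\geq\min\big(\tau b_i,\tfrac1{2k}\big)\geq\tau\min\big(b_i,\tfrac12\big)>0 .
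\end{equation}
Let $f$ be the convolution of $g$ with an even smooth probability density supported in $[-\rho,\rho]$. For small $\rho$ it equals $c$ near $\partial J$ and satisfies (1). If $\mu$ is the Lipschitz constant of $g$, then $|f'|\leq\mu$ and $|f-g|\leq\mu\rho$.

Suppose that $\tau f$ and an integral line $\ell$ have the same $1$-jet at a point $x$. Assume first that $x$ is at distance at least $\rho$ from all the $r_i$. Then $f$ and $g$ have the same $1$-jet at $x$, so $\tau g=\ell$ on a whole affine piece of $g$. At an endpoint $r_i$ of this piece we get $\tau q_ig(r_i)=q_i\ell(r_i)\in\Z$, contradicting \eqref{eq:gap}.

Assume now that $|x-r_i|<\rho$ for some $i$. The slope of $\ell$ is at most $\tau\mu$ in absolute value, so
\[
|\tau g(r_i)-\ell(r_i)|\leq\tau|g(r_i)-g(x)|+\tau|g(x)-f(x)|+|\ell(x)-\ell(r_i)|\leq3\tau\mu\rho .
\]
Since $q_i\ell(r_i)\in\Z$, this contradicts \eqref{eq:gap} as soon as $3q_i\mu\rho<\min(b_i,\frac12)$. This condition on $\rho$ does not depend on $\tau$, which proves (2).
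\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geodesics}]
Take $\Pi$, $J$ and $\mathcal A$ from Lemma \ref{lem:cover}, and $I$, $f$ and $c$ from Lemma \ref{lem:profile}. Let $H$ equal $f(x)$ on $\mathcal A$ and $c$ elsewhere. Put $h=H\circ\pi$ and $\Lambda_t=\phi_h^t(\Lambda)$. The bounds on $\td_{osc}$, $\td_{FPR}$ and $\td_S$ are given by Lemma \ref{lem:small}.

The set $\pi^{-1}(\mathcal A)$ is the quotient of $\{x\in J\}$ by the maps $T_\ell$. On $\{x\in J\}$ the lifted flow $\widetilde\phi_h^t$ is $T_{tf}$, and outside $\pi^{-1}(\mathcal A)$ we have $\phi_h^t=R^{ct}$. Since $0<c<1$, it follows that $\Lambda_1\neq\Lambda$. Together with Lemma \ref{lem:profile}(2), this description also shows that $\phi_h^\tau(\Lambda)\cap\Lambda=\emptyset$ for $0<\tau\leq1/k$. The flow is autonomous, so $\{\Lambda_t\}$ is embedded on each interval $[i/k,(i+1)/k]$. Hence
\[
d_d(\Lambda_0,\Lambda_1)\leq\td_d(\tL_0,\tL_1)\leq\mathcal L_d(\{\Lambda_t\})\leq k .
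\]

Conversely, consider any isotopy from $\Lambda$ to $\Lambda_1$ of finite length $k'$, and let $\{L_t\}$ be its lift starting at $L$. Then $L_1$ is a component of $\Pi^{-1}(\Lambda_1)$, so $L_1=\widetilde\phi_h^1(\beta L)$ for some deck transformation $\beta$. Lifted isotopies move points by a bounded amount, so all of $L$ lies within a bounded distance of $\beta L$. By Lemma \ref{lem:cover}(4), $\beta L=T_nL$ for some $n\in\Z$. The part of $L_1$ over $I$ is therefore $j^1(f+n)$. Proposition \ref{prop:lower} gives
\[
3k'\geq\Delta_If>3(k-1),
\]
that is, $k'\geq k$. So all the inequalities in the previous paragraph are equalities.
\end{proof}

\subsection{An upper bound and proof of Theorem \ref{thm:formula}}

In the rest of the paper $M$ is the Heisenberg manifold. For periodic $g$, the flow $T_{tg}$ descends to $M$, and $T_g$ sends $\Lambda_f$ to $\Lambda_{f+g}$. So the function $\nu(f)=d_d(\Lambda_0,\Lambda_f)$ is even and subadditive, and
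\[
d_d(\Lambda_f,\Lambda_g)=\nu(f-g).
\]
It is unchanged when an integer is added to $f$. The knot $\Lambda_f$ is disjoint from $\Lambda_0$ exactly when the graph of $f$ is tangent to no integral line.

Let $\mathcal U$ be the convex set of smooth periodic functions $r$ with $0<r<1$ and $|r'|<1$. For $r\in\mathcal U$ and $0<\tau\leq1$, the graph of $\tau r$ is tangent to no integral line. So $\{\Lambda_{tr}\}$ is embedded, and $\nu(r)=1$.

We call a continuous periodic function $w:\R\to(0,1)$ a \emph{pseudoline} if $w-\ell$ has exactly one zero for every non-constant integral line $\ell$. Let $G_s$ be the centered Gaussian density of variance $s$. The next lemma is an instance of Sturm's principle that the heat flow creates no zeros.

\begin{lemma}\label{lem:heat}
If $w$ is a pseudoline, then $\nu(w*G_s)=1$ for every $s>0$.
\end{lemma}

\begin{proof}
Put $w_s=w*G_s$. It takes values in $(0,1)$, so it meets no constant integral line. Let $\ell$ be a non-constant integral line, and let $x_0$ be the zero of $w-\ell$. Since $w$ is bounded, $w-\ell$ changes sign at $x_0$. We have $\ell*G_s=\ell$, and therefore
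\[
s\,(w_s-\ell)'(x)+(x-x_0)\,(w_s-\ell)(x)=\int_\R(y-x_0)\,(w-\ell)(y)\,G_s(x-y)\,dy .
\]
The integrand has constant sign and vanishes only at $x_0$, so the right-hand side is non-zero. Hence $w_s$ is not tangent to $\ell$.

Thus $\Lambda_{w_s}$ is disjoint from $\Lambda_0$ for all $s>0$. By Lemma \ref{lem:link}, $\nu(w_s)$ is independent of $s$. For large $s$ we have $w_s\in\mathcal U$.
\end{proof}

\begin{lemma}\label{lem:digits}
Let $g$ be a periodic function and let $K\geq2$ be an integer with $K\geq2\|g\|_F+1$. Let $g_n$ be the piecewise affine interpolation of $g$ at the rationals of denominator at most $n$. Then $g_n$ is the sum of an integer constant and $K$ pseudolines.
\end{lemma}

\begin{proof}
For a rational $p\in[0,1]$ with denominator $q$, write
\[
q\,g(p)=N(p)+X(p),\qquad N(p)\in\Z,\qquad \tfrac{K-1}2\leq X(p)<\tfrac{K+1}2 .
\]
Note that $0<X(p)<K$. After subtracting an integer from $g$, we may assume that $N(0)=N(1)=0$.

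Every rational $p\in(0,1)$ is the mediant of a unique Farey interval $[p',p'']\subset[0,1]$. Consider the integer
\[
E(p)=N(p)-N(p')-N(p'')=\Delta_{[p',p'']}\,g-X(p)+X(p')+X(p'').
\]
It satisfies $|E(p)-\frac K2|<\|g\|_F+\frac32\leq\frac K2+1$. Hence $0\leq E(p)\leq K$.

For $1\leq i\leq K$, put $e_i(p)=1$ if $i\leq E(p)$, and $e_i(p)=0$ otherwise. Define integers $N_i(p)$ recursively by
\[
N_i(0)=N_i(1)=0,\qquad N_i(p)=N_i(p')+N_i(p'')+e_i(p).
\]
Then $\sum_iN_i=N$. Let $w_i$ be the periodic piecewise affine function whose vertices are the rationals of denominator at most $n$, and whose values at the vertices in $[0,1]$ are given by
\[
q\,w_i(p)=N_i(p)+X(p)/K .
\]
Then $\sum_iw_i=g_n$. It remains to show that each $w_i$ is a pseudoline.

Let $\ell$ be an integral line. The numbers $m(p)=N_i(p)-q\ell(p)$ are integers, and
\[
m(p)=m(p')+m(p'')+e_i(p).
\]
At a vertex $p$, the function $w_i-\ell$ is positive if $m(p)\geq0$ and negative if $m(p)\leq-1$. Since $e_i(p)\in\{0,1\}$, if it has the same sign at $p'$ and $p''$, then it has that sign at $p$.

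Insert the vertices into $[0,1]$ in order of increasing denominator. Each vertex $p$ is inserted between $p'$ and $p''$, which are adjacent at that stage. So the number of sign changes never varies. Therefore $w_i-\ell$ has one zero in $[0,1]$ if its signs at $0$ and $1$ differ, and no zero there otherwise.

Replacing $\ell$ by $\ell(\,\cdot+j)$ gives the same statement on each interval $[j,j+1]$. At an integer $j$ the value of $w_i-\ell$ is $X(0)/K-\ell(j)$. Hence $w_i-\ell$ has exactly one zero on $\R$ if $\ell$ is non-constant, and none if $\ell$ is constant. Taking $\ell=0$ and $\ell=1$ gives $0<w_i<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We must show that $\frac13\|f\|_F\leq\nu(f)\leq2\|f\|_F+3$ for every smooth periodic $f$. If $\Lambda_f=\Lambda_0$, then $f$ is constant and there is nothing to prove. Otherwise, note that the components of $\Pi^{-1}(\Lambda_f)$ are the curves $j^1(f+\ell)$, and that $\Delta_I(f+\ell)=\Delta_If$. So Proposition \ref{prop:lower} gives $|\Delta_If|\leq3\nu(f)$ for every Farey interval $I$. This is the lower bound, and it shows that $\|f\|_F$ is finite.

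For the upper bound put $g=f-\frac12$ and $K=\lfloor2\|f\|_F\rfloor+2$. By Lemmas \ref{lem:heat} and \ref{lem:digits} and subadditivity, $\nu(g_n*G_s)\leq K$ for all $n$ and $s$. As $n\to\infty$ the mesh of the interpolation tends to zero, so $g_n\to g$ in the Lipschitz norm. Also $g*G_s\to g$ in the $C^1$ norm as $s\to0$. So for large $n$ and small $s$ the function $r=f-g_n*G_s$ is $C^1$-close to $\frac12$, and lies in $\mathcal U$. Thus
\[
\nu(f)\leq\nu(g_n*G_s)+\nu(r)\leq K+1\leq2\|f\|_F+3 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:stable}}

\begin{proof}
The $1$-jet of a smooth function $F(x,\theta)$ on $\R^2/\Z^2$ projects to a Legendrian torus $\Lambda_F$ in $M\times T^*S^1$. For $F=f(x)$ this torus is $\Lambda_f\times O$. As before, $\widehat\nu(F)=d_d(\Lambda_0\times O,\Lambda_F)$ is even and subadditive, and $\widehat\nu(\frac12)=1$.

Call $F$ \emph{admissible} if, at every point where $\partial_\theta F=0$, we have $\partial_xF=0$ and $0<F<1$. In that case $\Lambda_F$ is disjoint from $\Lambda_0\times O$. By Lemma \ref{lem:link}, $\widehat\nu(F)=1$ whenever $F$ is joined to the constant $\frac12$ by a path of admissible functions.

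Put $b_1=\frac12+\frac14\sin2\pi\theta$ and $b_2=\frac12+\frac14\cos2\pi\theta$. These functions have no common critical point. So there is a partition of unity $\rho_1(\theta)+\rho_2(\theta)=1$ in which $\rho_j$ vanishes near the critical points of $b_j$. Choose $\delta>0$ such that $\delta|\rho_j'|<|b_j'|$ on the support of $\rho_j$, for $j=1,2$.

Suppose that $\max|f|\leq\delta$. Then the segments from $\frac12$ to $b_j$, and from $b_j$ to $b_j+\rho_jf$, consist of admissible functions. Since
\[
f=(b_1+\rho_1f)-b_1+(b_2+\rho_2f)-b_2,
\]
we get $\widehat\nu(f)\leq4$. For general $f$, subadditivity gives $\widehat\nu(f)\leq4\lceil\max|f|/\delta\rceil$.
\end{proof}

\end{document}
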